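\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\title{Finite-Sample Concentration of the Likelihood Ratio\\ in Algebraic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the moment generating function of the log-likelihood ratio of a statistical model by the Hilbert series of the model, at every sample size. For a model contained in an algebraic variety of dimension $d$ and degree $\Delta$, it follows that the log-likelihood ratio exceeds $x\geq d$ with probability at most $\Delta\,(16ex/d)^d e^{-x}$. The likelihood-ratio statistic is therefore $O(d+\log\Delta+\log(1/\delta))$ with probability $1-\delta$, and none of the three terms can be dropped. The bound does not depend on the sample size, the alphabet or the true distribution, and it needs no convexity, smoothness or identifiability. It applies to latent class models, low-rank tables, discrete graphical models with hidden variables and low-rank quantum tomography, including at the singular points where Wilks' theorem fails. We also show that maximum likelihood has squared Hellinger risk $O((d+\log\Delta)/n)$ in every such model, with no logarithm of the sample size $n$. The proof writes the moment generating function as the trace of a matrix and bounds its eigenvalues by the Schwarz lemma, which reduces the problem to an inequality for a single observation.
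\end{abstract}

\section{Introduction}

To use a likelihood ratio for a test or a confidence region, one must know how large it can be by chance. For a smooth model of dimension $d$, Wilks' theorem \cite{wilks} gives the answer in the limit: twice the log-likelihood ratio tends to $\chi^2_d$, whose $(1-\delta)$-quantile has order $d+\log(1/\delta)$ for $\delta\leq1/2$. Many models in common use are not smooth. Models with latent variables or rank constraints have boundaries, singular points and unidentifiable parameters. At such points the limit law need not be chi-squared, and it depends on the unknown distribution \cite{chernoff,drton}. We ask whether the scale predicted by Wilks' theorem nevertheless holds in these models, at every sample size, for the following quantity.

\begin{defn}\label{def:llr}
Let $\{p_\theta:\theta\in\Theta\}$ be a family of probability densities on a common measure space, and let $X_1,\dots,X_n$ be independent samples from a distribution $P$ with density $p$. Define
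\[
L(\theta)=\prod_{i=1}^n\frac{p_\theta(X_i)}{p(X_i)},
\qquad
\Lambda_n=\log\sup_{\theta\in\Theta}L(\theta).
\]
We do not require $P$ to belong to the model. When it does, $2\Lambda_n$ is the usual likelihood-ratio statistic. Logarithms are natural.
\end{defn}

Suppose that $\Pr[\Lambda_n\geq x]\leq\delta$ for every $P$ in the model. Then the parameters whose log-likelihood is within $x$ of the maximum form a confidence region of level $1-\delta$. Rejecting a null hypothesis $\Theta_0\subseteq\Theta$ when it misses this region is the classical likelihood-ratio test, and it has size at most $\delta$.

For the model of all distributions on $k$ symbols, $\Lambda_n/n$ is the relative entropy of the empirical distribution with respect to $P$. The method of types \cite{csiszar} gives $\Pr[\Lambda_n\geq x]\leq\binom{n+k-1}{k-1}e^{-x}$. Agrawal \cite{agrawal} removed the dependence on $n$ by proving
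\begin{equation}\label{eq:agrawal}
\E e^{t\Lambda_n}\leq(1-t)^{-(k-1)}\qquad(0\leq t<1),
\end{equation}
and this has since been refined in several ways \cite{guo,agrawal2}. These results also apply to a submodel, but they charge for the alphabet size $k$, which can be exponentially larger than $d$. General covering and coding arguments charge $d\log n$ instead. The logarithm cannot be removed on the basis of dimension alone: for logistic regression with $n\geq d\geq3$, the worst-case quantiles of $\Lambda_n$ have order $d\log(en/d)+\log(1/\delta)$ \cite{chardon}.

We show that it can be removed for every algebraic model. The relevant measure of size is the dimension of the linear space spanned by the distributions of $j$ samples.

\begin{defn}\label{def:hilbert}
The \emph{Hilbert function} and \emph{Hilbert series} of a model are
\[
H(j)=\dim\spn\{p_\theta^{\otimes j}:\theta\in\Theta\},
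\qquad
R(s)=(1-s)\sum_{j\geq0}H(j)s^j\quad(0<s<1),
\]
where $H(0)=1$. For an integer $d\geq1$, the model is \emph{$(d,\Delta)$-algebraic} if $H(j)\leq\Delta\binom{j+d}{d}$ for all $j\geq0$.
\end{defn}

Any subset of an algebraic variety of dimension $d$ and degree $\Delta$ is $(d,\Delta)$-algebraic. Any model whose densities are proportional to polynomials of degree at most $D$ in $d$ real parameters is $(d,D^d)$-algebraic (see Lemma~\ref{lem:hilbert}). Our tail bound reads as follows.

\begin{thm}\label{thm:tail}
For every $(d,\Delta)$-algebraic model, every $n$ and $P$, and every $x\geq d$,
\[
\Pr[\Lambda_n\geq x]\leq\Delta\cdot e^{-x}\left(\frac{16ex}{d}\right)^d.
\]
Also, $\Pr[\Lambda_n\geq7d+2\log\Delta+2\log(1/\delta)]\leq\delta$ for all $\delta\in(0,1)$.
\end{thm}

We deduce it from the following inequality, which holds for all models.

\begin{thm}\label{thm:mgf}
For every model, every $n$ and $P$, and every $1/2\leq t<1$,
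\[
\E e^{t\Lambda_n}\leq R\left(1-\frac{1-t}{16}\right).
\]
In particular, $\E e^{t\Lambda_n}\leq\Delta\,\bigl(16/(1-t)\bigr)^d$ if the model is $(d,\Delta)$-algebraic.
\end{thm}

For all distributions on $k$ symbols, $H(j)=\binom{j+k-1}{k-1}$ is the number of types of length $j$, and the right side of \eqref{eq:agrawal} is exactly $R(t)$. Thus, apart from the constant $16$, inequality \eqref{eq:agrawal} is one case of a bound that holds for every model. The table lists some others.

\begin{center}
\begin{tabular}{l|c|c|c}
Model & $d$ & $\Delta$ & Bound on $7d+2\log\Delta$\\
\hline
Degree-$D$ polynomials in $d$ parameters & $d$ & $D^d$ & $(7+2\log D)\,d$\\
$k\times l$ probability tables of rank at most $r$ & $r(k+l)$ & $2^d$ & $9r(k+l)$\\
Mixtures of $r$ product laws on $\{1,\dots,k\}^m$ & $rmk$ & $m^d$ & $(7+2\log m)\,rmk$\\
Any measurement of a rank-$r$ state on $\C^m$ & $2rm$ & $2^d$ & $17rm$
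\end{tabular}
\end{center}

The last three rows come from the parametrizations $UW^\top$, $\sum_{c\leq r}\prod_{i\leq m}\theta_{c,i,x_i}$ and $UU^*$. The first row includes every discrete graphical model with hidden variables, with $D$ the number of factors. We know of no earlier bound of the stated order that is uniform in $n$ and $P$, even for low-rank tables. The same method shows that maximum likelihood has squared Hellinger risk $O((d+\log\Delta)/n)$, which for low-rank tables is the minimax rate.

Section~\ref{sec:proof} proves Theorems~\ref{thm:tail} and~\ref{thm:mgf}. There we first reduce the supremum over the model to a question about one observation, then answer that question, and finally estimate the Hilbert series. Section~\ref{sec:moments} derives bounds on moments and on estimation error. Section~\ref{sec:discussion} compares the results with earlier work, shows that the dependence on the degree is sharp, and states a conjecture that would remove the constant $16$.

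\section{Proof of Finite-Sample Bounds}\label{sec:proof}

We may assume $N=H(1)<\infty$, since otherwise $R$ is infinite. Choose a basis $p_{\theta_1},\dots,p_{\theta_N}$ of the span of the model and write $p_\theta=\sum_a w_a(\theta)p_{\theta_a}$. Let $V$ be the space of functions on $\Theta$ spanned by $\theta\mapsto p_\theta(x)$ as $x$ varies. It is also spanned by $w_1,\dots,w_N$. Integrating shows that $\sum_aw_a=1$, so $V$ contains the constants.

Write $V^j$ for the span of all products of $j$ elements of $V$, with $V^0$ the constants. Then $V^0\subseteq V^1\subseteq\cdots$. Moreover $\dim V^j=H(j)$, since both numbers are the rank of the array $p_\theta(x_1)\cdots p_\theta(x_j)$ indexed by $\theta$ and $(x_1,\dots,x_j)$. Therefore
\[
R(s)=\sum_{j\geq0}\bigl(\dim V^j-\dim V^{j-1}\bigr)s^j,\qquad V^{-1}=\{0\}.
\]

Every quantity whose supremum we take below is a continuous function of $w(\theta)\in\R^N$. Each supremum can thus be taken over a fixed countable subset of $\Theta$, and is measurable. Passing to a subset cannot increase $H$ or $R$. By monotone convergence, we may and do assume that $\Theta$ is finite.

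\subsection{Reducing the Model to a Single Observation}\label{sec:reduction}

We will replace a product $\prod_i g_i$ by $\prod_i(1+z(g_i-1))$ and let $z$ be complex. The following function measures what this costs for one factor.

\begin{defn}\label{def:cost}
Fix $0<s<1$ and a polynomial $z$ with $z(0)=0$ and $z(s)=1$. Let $\omega$ be the probability measure on the unit circle with density
\[
Q(u)=\frac{1-s^2}{|1-su|^2}
\]
with respect to normalized arc length. For $g>0$, define
\[
A(g)=\int\bigl|1+z(u)(g-1)\bigr|\,d\omega(u).
\]
\end{defn}

\begin{rmrk}
Since $Q$ is the Poisson kernel at $s$, integrating a continuous function against $\omega$ evaluates its harmonic extension at $s$. In particular $\int z\,d\omega=1$, and so $A(g)\geq g$.
\end{rmrk}

\begin{prop}\label{prop:reduction}
Let $g_1,\dots,g_n$ be independent integrable random elements of $V$, all bounded below by a positive constant. Let $0<\alpha<1$, and put $m_i(\theta)=\E\bigl[g_i(\theta)^{\alpha-1}A(g_i(\theta))\bigr]$. Then
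\[
\E\max_{\theta\in\Theta}\prod_{i=1}^n\frac{g_i(\theta)^\alpha}{m_i(\theta)}\leq R(s).
\]
\end{prop}

For each fixed $\theta$ the product has mean at most $1$, so a union bound would give $|\Theta|$. To replace this by $R(s)$ we use a bound on traces.

\begin{lem}\label{lem:trace}
Let $W(u),B_0(u),\dots,B_n(u)$ be $\Theta\times\Theta$ matrices, holomorphic in $|u|<1$, such that every column of $B_j(u)$ lies in the complex span of $V^j$. Suppose that for every $|u|<1$, all eigenvalues of
\[
T(u)=W(u)\sum_{j=0}^nu^jB_j(u)
\]
have modulus at most $1$. Then $|\tr T(s)|\leq R(s)$.
\end{lem}

\begin{proof}
Let $r=H(n)$. Choose a basis $b_1,\dots,b_r$ of $V^n$ whose first $H(j)$ members span $V^j$ for each $j\leq n$. Let $\nu_a$ be the least $j$ with $b_a\in V^j$. Then $\nu_1\leq\dots\leq\nu_r$ and $\sum_as^{\nu_a}\leq R(s)$. When a column of $B_j(u)$ is expanded in this basis, $b_a$ can occur only if $j\geq\nu_a$. Hence
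\[
T(u)=W(u)\,B\,\diag(u^{\nu_1},\dots,u^{\nu_r})\,C(u),
\]
where $B$ has columns $b_1,\dots,b_r$ and $C$ is holomorphic. In particular $T(u)$ has rank at most $r$.

Fix $m\leq r$ and put $\nu=\nu_1+\dots+\nu_m$. By the Cauchy--Binet formula, every $m\times m$ minor of $T(u)$ vanishes to order at least $\nu$ at $u=0$. These minors are the entries of the exterior power $\wedge^mT(u)$, whose eigenvalues are the products of $m$ eigenvalues of $T(u)$. So for each $k\geq1$, the holomorphic function $\tr\bigl((\wedge^mT(u))^k\bigr)$ vanishes to order at least $k\nu$ and is bounded by $\binom{|\Theta|}{m}$. The Schwarz lemma gives
\[
\bigl|\tr\bigl((\wedge^mT(s))^k\bigr)\bigr|\leq\binom{|\Theta|}{m}s^{k\nu}.
\]
The spectral radius of any matrix $M$ equals $\limsup_k|\tr M^k|^{1/k}$, because the series $\sum_{k\geq1}y^k\tr M^k$ has a pole at the reciprocal of each nonzero eigenvalue. Thus $\wedge^mT(s)$ has spectral radius at most $s^\nu$.

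Let $x_1\geq\dots\geq x_q>0$ be the moduli of the nonzero eigenvalues of $T(s)$, so that $q\leq r$, and put $y_a=s^{\nu_a}$. We have shown that $x_1\cdots x_m\leq y_1\cdots y_m$ for every $m\leq q$. With $x_{q+1}=0$, summation by parts gives
\[
\sum_{a\leq q}(y_a-x_a)\geq\sum_{a\leq q}x_a\log\frac{y_a}{x_a}
=\sum_{m\leq q}(x_m-x_{m+1})\log\frac{y_1\cdots y_m}{x_1\cdots x_m}\geq0.
\]
Therefore $|\tr T(s)|\leq\sum_{a\leq q}y_a\leq R(s)$.
\end{proof}

\begin{rmrk}
The Schwarz lemma for the spectral radius is classical \cite{vesentini,ransford}. The use of exterior powers and the passage from products to sums follow Weyl \cite{weyl}.
\end{rmrk}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $c_\theta=\prod_im_i(\theta)^{-1/\alpha}$ and $G=\max_\theta c_\theta\prod_ig_i(\theta)$, so that we must bound $\E G^\alpha$. Let $\hat\theta$ be the first maximizer in some fixed ordering of $\Theta$. Define a matrix $S(u)$ by
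\[
S(u)_{\theta,\theta'}=c_\theta\,\E\Bigl[\,\prod_{i=1}^n\bigl(1+z(u)(g_i(\theta)-1)\bigr)\cdot G^{\alpha-1}\,\one\{\hat\theta=\theta'\}\Bigr].
\]
The expectations exist because $G^{\alpha-1}$ is bounded and the $g_i$ are independent and integrable. Since $z(s)=1$, the diagonal entries of $S(s)$ are $\E[G^\alpha\one\{\hat\theta=\theta\}]\geq0$, and
\begin{equation}\label{eq:trace}
\tr S(s)=\E G^\alpha.
\end{equation}

Let $\sigma_j(\theta)$ be the $j$th elementary symmetric polynomial in $g_1(\theta)-1,\dots,g_n(\theta)-1$. This is a random element of $V^j$. Expanding the product gives
\begin{equation}\label{eq:graded}
S(u)=\diag(c_\theta)\sum_{j=0}^nu^jB_j(u),
\qquad
B_j(u)_{\theta,\theta'}=\Bigl(\frac{z(u)}{u}\Bigr)^j\E\bigl[\sigma_j(\theta)G^{\alpha-1}\one\{\hat\theta=\theta'\}\bigr].
\end{equation}
Each $B_j$ is a polynomial in $u$ because $z(0)=0$, and its columns lie in the complex span of $V^j$.

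Next we bound the row sums of $S(u)$. For every $\theta$ we have $G^{\alpha-1}\leq\bigl(c_\theta\prod_ig_i(\theta)\bigr)^{\alpha-1}$, since $\alpha<1$. By independence,
\begin{equation}\label{eq:rows}
\sum_{\theta'}|S(u)_{\theta,\theta'}|\leq\prod_{i=1}^n\rho_{i,\theta}(u),
\qquad
\rho_{i,\theta}(u)=\frac{\E\bigl[g_i(\theta)^{\alpha-1}\,|1+z(u)(g_i(\theta)-1)|\bigr]}{m_i(\theta)}.
\end{equation}
Each $\rho_{i,\theta}$ is continuous, and $\int\rho_{i,\theta}\,d\omega=1$ by the definition of $m_i(\theta)$.

Fix $\eta>0$, and let $\ell_\theta=\sum_i\log(\rho_{i,\theta}+\eta)$ on the unit circle. Choose $F_\theta$ holomorphic in the disc such that $\operatorname{Re}F_\theta$ is the harmonic extension of $\ell_\theta$ and $F_\theta(s)$ is real. By Jensen's inequality,
\begin{equation}\label{eq:outer}
F_\theta(s)=\int\ell_\theta\,d\omega\leq n\log(1+\eta).
\end{equation}
Put $T(u)=\diag(e^{-F_\theta(u)})S(u)$. For any complex numbers $\xi_{\theta'}$ of modulus $1$, the function $\sum_{\theta'}\xi_{\theta'}T(u)_{\theta,\theta'}$ is holomorphic in the disc. Its modulus extends continuously to the circle, where it is at most $1$ by \eqref{eq:rows}. By the maximum principle, every row of $T(u)$ has $\ell^1$ norm at most $1$ for $|u|<1$. So all eigenvalues of $T(u)$ have modulus at most $1$.

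By \eqref{eq:graded}, Lemma~\ref{lem:trace} applies to $T$. Together with \eqref{eq:trace} and \eqref{eq:outer}, it gives
\[
(1+\eta)^{-n}\,\E G^\alpha\leq\tr T(s)\leq R(s).
\]
Now let $\eta\to0$.
\end{proof}

\subsection{Bounding a Single Observation}\label{sec:single}

We now choose $z$ so that $A(g)-g$ is small. The excess must be at most quadratic near $g=1$ and at most linear for large $g$, since the likelihood ratios need only have a first moment.

\begin{prop}\label{prop:cost}
Let $z(u)=(s+1/s)u-u^2$ and $\kappa=s^{-2}-1$. Then $z(0)=0$, $z(s)=1$, and for all $g>0$,
\[
A(g)\leq g+\kappa\,\frac{(g-1)^2}{\max(1,g)}.
\]
\end{prop}

\begin{proof}
The values of $z$ are immediate. Write $u=e^{i\varphi}$, and let $\langle\cdot\rangle$ denote the uniform average over $\varphi$. Since $|1-su|^2=1+s^2-2s\cos\varphi$, we have
\[
z(u)-1=\frac{u\,|1-su|^2}{s}=\frac{(1-s^2)\,u}{s\,Q(u)}.
\]
With $v=1-1/g$ and $b=(1-s^2)v/s$, it follows that $A(g)=g\,\langle|Q+bu|\rangle$. In both cases below we use $|y|\leq\frac12(\rho+|y|^2/\rho)$ for a suitable $\rho>0$.

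Suppose $g\geq1$. Taking $\rho=Q$ gives $|Q+bu|\leq Q+b\cos\varphi+b^2/(2Q)$. Since $\langle Q\rangle=1$ and $\langle1/Q\rangle=(1+s^2)/(1-s^2)\leq2/(1-s^2)$,
\[
\langle|Q+bu|\rangle\leq1+\frac{b^2}{1-s^2}=1+\kappa v^2.
\]
Multiplying by $g$ gives the claim.

Suppose $g<1$, and put $c=-b>0$ and $\rho=Q+c$. Then $|Q-cu|^2=\rho^2-2cQ(1+\cos\varphi)$, so
\[
|Q-cu|\leq Q-c\cos\varphi+\frac{c^2(1+\cos\varphi)}{Q+c}.
\]
The function $1+\cos\varphi$ is a probability density, under which $1/Q$ has mean
\[
\frac{1-s+s^2}{1-s^2}\leq\frac1{1-s^2}.
\]
Also, $1/(Q+c)$ is the value at $y=1/Q$ of the increasing concave function $y/(1+cy)$. Jensen's inequality therefore gives
\[
\langle|Q-cu|\rangle\leq1+\frac{c^2}{1-s^2+c}=1+\frac{\kappa v^2}{1+|v|/s}\leq1+\frac{\kappa v^2}{1+|v|}=1+\frac{\kappa(1-g)^2}{g}.
\]
Again we multiply by $g$.
\end{proof}

The strict concavity of $g^\alpha$ absorbs this excess when $s$ is close to $1$. To keep $g$ away from zero we mix $p_\theta$ with $p$, as in the log-concavity step of \cite{agrawal} and in the classical analysis of maximum likelihood \cite{vandegeer}.

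\begin{lem}\label{lem:master}
Let $\alpha,\gamma,s\in(0,1)$ and $\kappa=s^{-2}-1$, and suppose that
\[
\lambda:=\frac{2\kappa\,\gamma^{\alpha-1}}{\alpha(1-\alpha)}\leq1.
\]
Put $g_i(\theta)=\gamma+(1-\gamma)p_\theta(X_i)/p(X_i)$ and $\beta(\theta)=1-\E g_1(\theta)^\alpha$. Then $\beta(\theta)\geq0$, and
\[
\E\sup_{\theta\in\Theta}\ e^{(1-\lambda)n\beta(\theta)}\,L(\theta)^{\alpha(1-\gamma)}\leq R(s).
\]
\end{lem}

\begin{proof}
The $g_i$ are independent random elements of $V$ with $g_i\geq\gamma$ and $\E g_i(\theta)\leq1$. In particular $\beta(\theta)\geq0$ by Jensen's inequality. Taylor's theorem gives, for all $g>0$,
\[
1+\alpha(g-1)-g^\alpha\geq\frac{\alpha(1-\alpha)}2(g-1)^2\max(1,g)^{\alpha-2}.
\]
Take $z$ as in Proposition~\ref{prop:cost}. For $g\geq\gamma$ we get
\[
g^{\alpha-1}A(g)\leq g^\alpha+\kappa\gamma^{\alpha-1}(g-1)^2\max(1,g)^{\alpha-2}
\leq(1-\lambda)g^\alpha+\lambda\bigl(1+\alpha(g-1)\bigr).
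\]
Taking expectations, $m_i(\theta)\leq1-(1-\lambda)\beta(\theta)\leq e^{-(1-\lambda)\beta(\theta)}$. The weighted inequality of arithmetic and geometric means gives $\prod_ig_i(\theta)\geq L(\theta)^{1-\gamma}$. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Bounding the Hilbert Series}

The last ingredient is the algebra behind Definition~\ref{def:hilbert}. Part (b) below uses a theorem of Chardin \cite{chardin}: on an irreducible complex projective variety of dimension $d$ and degree $\Delta$, the forms of degree $j$ span a space of dimension at most $\Delta\binom{j+d}{d}$. Part (a), which covers all the examples in the table, does not use it.

\begin{lem}\label{lem:hilbert}
\begin{enumerate}
\item[(a)] Let $\Theta$ be any subset of $\R^d$, and suppose $p_\theta(x)=q_x(\theta)/Z(\theta)$, where each $q_x$ is a polynomial of degree at most $D\geq1$ and $Z$ does not depend on $x$. Then the model is $(d,D^d)$-algebraic.
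\item[(b)] Identify the span of the model with $\R^N$. Suppose the model lies in an algebraic subset of $\C^N$ whose irreducible components have dimensions at most $d$ and degrees summing to at most $\Delta$. Then the model is $(d,\Delta)$-algebraic.
\item[(c)] Every $(d,\Delta)$-algebraic model has $R(s)\leq\Delta(1-s)^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), every element of $V^j$ is $Z^{-j}$ times a polynomial of degree at most $Dj$. Hence $H(j)\leq\binom{Dj+d}{d}\leq D^d\binom{j+d}{d}$. In (b), every element of $V^j$ is the restriction to the model of a polynomial on $\C^N$ of degree at most $j$. Apply Chardin's bound to the projective closure of each component and add the results. Part (c) follows from $\sum_j\binom{j+d}{d}s^j=(1-s)^{-d-1}$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
Take
\[
\gamma=\frac{1-t}2,\qquad\alpha=\frac{2t}{1+t},\qquad s=1-\frac{1-t}{16}.
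\]
Then $\alpha(1-\gamma)=t$ and $1-\alpha=\gamma/(1-\gamma)$. The condition $\lambda\leq1$ of Lemma~\ref{lem:master} becomes
\[
\kappa\leq(1-t)\cdot\frac{t}{(1+t)^2}\cdot\gamma^{\gamma/(1-\gamma)}.
\]
For $1/2\leq t<1$ we have $t/(1+t)^2\geq2/9$ and $\gamma\leq1/4$. The function $\gamma\log(1/\gamma)/(1-\gamma)$ increases on $(0,1/4]$, so $\gamma^{\gamma/(1-\gamma)}\geq4^{-1/3}>5/8$. The right side is thus at least $\frac5{36}(1-t)$. On the other hand $s\geq31/32$, so
\[
\kappa\leq\frac{2(1-s)}{s^2}\leq\frac18\Bigl(\frac{32}{31}\Bigr)^2(1-t)<\frac5{36}(1-t).
\]
Lemma~\ref{lem:master} now gives $\E\sup_\theta L(\theta)^t\leq R(s)$. The second claim follows from Lemma~\ref{lem:hilbert}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Markov's inequality and Theorem~\ref{thm:mgf} give
\[
\Pr[\Lambda_n\geq x]\leq\Delta\,e^{-tx}\Bigl(\frac{16}{1-t}\Bigr)^d\qquad(1/2\leq t<1).
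\]
If $x\geq2d$, take $t=1-d/x$. If $d\leq x<2d$, the claimed bound exceeds $1$. For the last statement take $t=1/2$ and use $\log32<7/2$.
\end{proof}

\begin{rmrk}
Proposition~\ref{prop:reduction} does not require identical distributions. Both theorems therefore hold, with the same proofs, for independent observations with models $p_{i,\theta}$, if $V$ is taken to be the span of all functions $\theta\mapsto p_{i,\theta}(x)$ and $H(j)=\dim V^j$. For example, the bound for quantum states is unchanged if each copy is measured in a different way, fixed in advance.
\end{rmrk}

\section{Moment and Estimation Bounds}\label{sec:moments}

We first record what the tail bound says about moments. Write $\Lambda_n^+=\max(\Lambda_n,0)$, which equals $\Lambda_n$ when $P$ is in the model.

\begin{thm}\label{thm:moments}
For every $(d,\Delta)$-algebraic model, every $n$ and $P$, and every $m\geq1$,
\[
\bigl(\E(\Lambda_n^+)^m\bigr)^{1/m}\leq7d+2\log\Delta+2m.
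\]
If $\Lambda_n^+$ converges in distribution as $n\to\infty$, then all its moments converge to those of the limit, as does its moment generating function at every $0\leq t<1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:tail}, $\Lambda_n^+$ is stochastically dominated by $7d+2\log\Delta+2Y$, where $Y$ is a standard exponential variable. The first claim follows from Minkowski's inequality and $\E Y^m=\Gamma(m+1)\leq m^m$. For $t<1$, Theorem~\ref{thm:mgf} bounds $\E e^{t'\Lambda_n^+}$ uniformly in $n$ for some $t'>t$. This gives the uniform integrability needed for the second claim.
\end{proof}

So far we have discarded the factor $e^{(1-\lambda)n\beta(\theta)}$ in Lemma~\ref{lem:master}. Keeping it shows that every parameter with high likelihood is close to the truth. Let
\[
h^2(p,q)=\tfrac12\int(\sqrt p-\sqrt q)^2=1-\int\sqrt{pq}
\]
be the squared Hellinger distance, and let $\KL(p\,\|\,q)=\int p\log(p/q)$.

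\begin{thm}\label{thm:mle}
Let the model be $(d,\Delta)$-algebraic, and let $n$ and $P$ be arbitrary. With probability at least $1-\delta$, every $\theta\in\Theta$ satisfies
\[
n\,h^2(p,p_\theta)\leq24\bigl(4d+\log\Delta+\log(1/\delta)\bigr)-6\log L(\theta).
\]
Moreover, any measurable maximizer $\hat\theta$ of the likelihood satisfies
\[
\E h^2(p,p_{\hat\theta})\leq6\inf_{\theta\in\Theta}\KL(p\,\|\,p_\theta)+\frac{24(4d+\log\Delta)}{n}.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:master} with $\alpha=\gamma=1/2$ and $s=47/48$. Then $\kappa=95/2209$ and $\lambda=8\sqrt2\,\kappa<1/2$. Also $\beta(\theta)=h^2(p,\bar p_\theta)$, where $\bar p_\theta=(p+p_\theta)/2$. Wherever $p+p_\theta>0$,
\[
\bigl|\sqrt{\bar p_\theta}-\sqrt p\,\bigr|
=\bigl|\sqrt{p_\theta}-\sqrt p\,\bigr|\cdot\frac{\sqrt{p_\theta}+\sqrt p}{2(\sqrt{\bar p_\theta}+\sqrt p)}
\geq\frac{\bigl|\sqrt{p_\theta}-\sqrt p\,\bigr|}{2+\sqrt2}.
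\]
Hence $\beta(\theta)\geq h^2(p,p_\theta)/12$, and
\[
\E\sup_\theta\exp\Bigl(\frac{n\,h^2(p,p_\theta)}{24}+\frac{\log L(\theta)}4\Bigr)\leq R(47/48)\leq\Delta e^{4d}.
\]
Markov's inequality gives the first claim. For the second, fix $\theta$ with $\KL(p\,\|\,p_\theta)<\infty$. Since $L(\hat\theta)\geq L(\theta)$ and $\E\log L(\theta)=-n\KL(p\,\|\,p_\theta)$, Jensen's inequality gives
\[
\frac n{24}\E h^2(p,p_{\hat\theta})-\frac n4\KL(p\,\|\,p_\theta)\leq4d+\log\Delta.\qedhere
\]
\end{proof}

\begin{rmrk}
Suppose $P$ is in the model. Then $\Lambda_n\geq0$, so every $\theta$ in the confidence region with threshold $x=7d+2\log\Delta+2\log(1/\delta)$ has $\log L(\theta)\geq-x$. With probability at least $1-\delta$, the whole region therefore lies within squared Hellinger distance $O((d+\log\Delta+\log(1/\delta))/n)$ of $P$.
\end{rmrk}

\section{Discussion}\label{sec:discussion}

We close by relating each of our bounds to earlier work and indicating what remains open.

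\subsection{Moment generating function bounds}

At $t=1$, the moment generating function is at most the Shtarkov sum \cite{shtarkov}, and a folklore rank argument gives
\begin{equation}\label{eq:rank}
\E e^{\Lambda_n}\leq H(n).
\end{equation}
Indeed, for finite $\Theta$ the stochastic matrix with entries $\Pr_\theta[\hat\theta=\theta']$ has rank at most $H(n)$ and trace at least $\E e^{\Lambda_n}$. For the full multinomial, \eqref{eq:rank} is the method of types. Since $R(s)=\E H(J)$ for a geometric variable $J$ with mean $s/(1-s)$, Theorem~\ref{thm:mgf} says that for $t<1$ the sample size in \eqref{eq:rank} may be replaced by a random number with mean less than $16/(1-t)$.

The closest earlier results are \eqref{eq:agrawal} and its refinement by Guo and Richardson \cite{guo}, who bound the multinomial moment generating function by
\[
\sum_{j=0}^n\frac{n!}{n^j(n-j)!}\binom{j+k-2}{k-2}t^j.
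\]
Our proof started from two observations about this polynomial. It is the trace of the Wright--Fisher chain \cite{feller} that moves from an empirical distribution $q$ to that of $n$ samples from $(1-t)P+tq$. And its binomial coefficient is $H(j)-H(j-1)$. That chain maps polynomials to polynomials of no higher degree, so its eigenvalues can be read off. Maximum likelihood in a nonconvex model has no such invariance, and Lemma~\ref{lem:trace} takes its place.

For the full multinomial, our bound is weaker than \eqref{eq:agrawal} by the factor $16^{k-1}$. We expect that this loss can be avoided.

\begin{conj}\label{conj:exact}
For every model, every $n$ and $P$, and every $0<t<1$, it holds that $\E e^{t\Lambda_n}\leq R(t)$.
\end{conj}

The conjecture holds for the full multinomial by \eqref{eq:agrawal}, and in the limit $t\to1$ by \eqref{eq:rank}. It also holds for $n=1$, where Jensen's inequality and \eqref{eq:rank} give $\E e^{t\Lambda_1}\leq H(1)^t\leq1+t(H(1)-1)\leq R(t)$.

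\subsection{Estimation bounds}

The classical route to rates for maximum likelihood is bracketing entropy \cite{wong,vandegeer}. It avoids a factor of $\log n$ when the entropy of small Hellinger balls can be controlled, which is delicate near singularities. Gassiat and van Handel \cite{gassiat} did this for certain smooth location mixtures. Compton et al.\ \cite{compton} recently bounded the local Hellinger entropy of the convex hull of finitely many known densities, and obtained the optimal Hellinger rate in that linear model. For nonlinear varieties there are Euclidean covering bounds \cite{zhang}, which involve the ambient dimension. The $\rho$-estimators of Baraud and Birg\'e \cite{baraud} apply to VC-subgraph classes, including polynomial models. They tolerate more misspecification than maximum likelihood, but their general risk bound carries a logarithm of the sample size. Theorem~\ref{thm:mle} needs no entropy estimate and has no such logarithm.

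For $k\times l$ tables of rank at most $r\leq\min(k,l)$, Theorem~\ref{thm:mle} gives squared Hellinger risk $O(r(k+l)/n)$. This is minimax optimal for $n\geq r(k+l)$, because the model contains all distributions on a fixed set of $r\max(k,l)$ cells. Jain and Orlitsky \cite{jain} and Chhor, Klopp and Tsybakov \cite{chhor} attain the corresponding rate in total variation up to logarithmic factors. Their estimators are computationally efficient, whereas we make no claim about the cost of maximizing the likelihood.

\subsection{Tail bound}

Earlier finite-sample Wilks theorems, such as Spokoiny's \cite{spokoiny}, give more precise information under local quadratic conditions, which singular models violate. Universal inference \cite{wasserman} is valid without such conditions, but it changes the statistic by splitting the sample. Theorem~\ref{thm:tail} calibrates the classical statistic itself.

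The chi-squared limit in the multinomial shows that a term of order $d$ is needed in the threshold, and that the exponent $-x$ cannot be improved to $-cx$ with $c>1$. The degree is needed too, with the constant that we obtain. For polynomials of degree $D$, Theorem~\ref{thm:tail} bounds the median of $\Lambda_n$ by $d(\log D+\log\log D+O(1))$ as $D\to\infty$. The next example matches the leading term.

\begin{prop}\label{prop:lower}
Let $d\geq1$, $m\geq3$ and $n\geq d\log\log m$. There is a model on a finite alphabet, given by polynomials of degree at most $2m+1$ in $\theta\in[-1,1]^d$, and a distribution $P$ in it, such that with probability at least $1/2$,
\[
\Lambda_n\geq d\,(\log m-3\log\log m-4).
\]
\end{prop}

\begin{proof}
Let $y_0,\dots,y_m$ be the zeros of the Chebyshev polynomial of degree $m+1$, and let $f_0,\dots,f_m$ be the associated Hermite--Fej\'er polynomials \cite[Chapter 14]{szego}. They have degree at most $2m+1$, are nonnegative on $[-1,1]$, sum to $1$, and satisfy $f_a(y_b)=\one\{a=b\}$. Put $K=\log\log m$. The alphabet consists of a symbol $*$ and the pairs $(j,a)$ with $1\leq j\leq d$ and $1\leq a\leq m$. Define
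\[
p_\theta(j,a)=\frac K{2n}\Bigl(f_a(\theta_j)+\frac{1+f_0(\theta_j)}m\Bigr),
\qquad p_\theta(*)=1-\frac{Kd}n.
\]
Let $P$ correspond to $\theta=(y_0,\dots,y_0)$, so that $p(j,a)=K/(nm)$.

Let $M$ be the number of observations different from $*$, and let $B$ be the number of distinct indices $j$ among them. For each such $j$, choose an observed pair $(j,a)$ and set $\theta_j=y_a$. The chosen observation has likelihood ratio at least $m/2$, and every other observed pair has ratio at least $1/2$. Thus $\Lambda_n\geq B\log m-M\log2$.

We have $\E M=Kd$ and $\E[d-B]=d(1-K/n)^n\leq d/\log m$. By Markov's inequality, with probability at least $1/2$ both $M\leq4Kd$ and $d-B\leq4d/\log m$. The claim follows since $4\log2<3$.
\end{proof}

This is a worst-case statement, and the degree can overstate the answer for a particular model. For product distributions on $\{0,1\}^m$, applying \eqref{eq:agrawal} to each coordinate gives a threshold of order $m$, while ours has order $m\log m$. Our thresholds also depend on the whole model, and not on the codimension of a composite null hypothesis. Finally, the theorems say nothing when $H(1)=\infty$. Some restriction of this kind is necessary, as shown by logistic regression \cite{chardon} and by Gaussian location mixtures, where $\Lambda_n$ can diverge \cite{hartigan}. It would be interesting to find an approximate form of the Hilbert function that gives the correct growth in such models.

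\end{document}
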